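\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fc{\mathfrak{c}}
\newcommand\What{\widehat{W}}
\newcommand\Wbar{\overline{W}}
\newcommand\Wmax{W_{\max}}
\newcommand\eu{\mathrm{eu}}
\newcommand\gitq{/\!\!/}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
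\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Calogero--Moser spaces in rank two]{Polar representations and Calogero--Moser spaces for reflection groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that affine Dynkin quivers give polar representations with Weyl groups $G(2n,2,2)$, $G_7$, $G_{11}$ and $G_{19}$, and that their Hamiltonian reductions are the Calogero--Moser spaces of these groups. For every irreducible complex reflection group of rank two and every parameter, we determine the Calogero--Moser families and the characters of the simple lowest weight modules, and we prove Martino's conjecture that Calogero--Moser families are unions of Rouquier families. This includes the groups $G_{16},\dots,G_{19}$ and $G_{21}$, which were left open by the computations of Bonnaf\'e and Thiel.
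\end{abstract}

\maketitle

\section*{Introduction}

Let $W\subset\GL(\fh)$ be a finite complex reflection group and let $c$ be a conjugation invariant function on its set of reflections. The center $Z_c$ of the rational Cherednik algebra $H_{0,c}$ defines the \emph{Calogero--Moser space} $\Spec Z_c$, a deformation of $(\fh\oplus\fh^*)/W$ \cite{EG}. Every $\chi\in\Irr W$ is the lowest weight of a simple module $L(\chi)$, and the central characters of these modules divide $\Irr W$ into \emph{Calogero--Moser families}. Gordon~\cite{Go} raised the problem of finding the families and the characters of the $L(\chi)$. Martino~\cite{Mar} conjectured that each family is a union of Rouquier families of the Hecke algebra.

For $W=G(m,1,n)$, the Calogero--Moser space is a Hamiltonian reduction of a space of quiver representations~\cite{EG}, and this is the basis for the description of the families in the infinite series \cite{GM,Mar,Be}. For the exceptional groups, progress has come mainly from computer calculations \cite{Th2,BST,BT}. Nineteen of the thirty-four exceptional groups have rank two. Bonnaf\'e and Thiel~\cite{BT} found the families for all parameters for fourteen of them, leaving $G_{16},\dots,G_{19}$ and $G_{21}$.

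In this article we give a quiver description for the maximal groups of rank two, and use the underlying root system to solve the problems above for all irreducible groups of rank two.

\subsection*{Reflection groups of rank two}
From now on $\dim\fh=2$ and $W$ is irreducible. Put $\What=\CC^*W\subset\GL(\fh)$ and $\Wbar=\What/\CC^*$, and let $N=|\Wbar|$. There are three $\Wbar$-orbits of lines in $\fh$ with non-trivial stabilizer. Choose representatives $\ell_1,\ell_2,\ell_3$ and let $S_a\subset\What$ be the pointwise stabilizer of $\ell_a$. It is cyclic, say of order $p_a$. The reflections in $\What$ generate a group $\Wmax\supseteq W$ of order $N^2$, see \cite[Ch.~2 and 6]{LT}. We call $W$ \emph{maximal} if $W=\Wmax$. The possibilities are as follows.
\[
\begin{array}{c|cccc}
(p_1,p_2,p_3) & (2,2,n) & (2,3,3) & (2,3,4) & (2,3,5)\\ \hline
N & 2n & 12 & 24 & 60\\
\Wmax & G(2n,2,2) & G_7 & G_{11} & G_{19}\\
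\text{type} & D_{n+2} & E_6 & E_7 & E_8
\end{array}
\]

Let $Q$ be the affine Dynkin quiver of this type, oriented so that every vertex is a source or a sink and the extending vertex is a source. Let $\delta$ be its minimal imaginary root. Let $\theta=\prod_i\det_i^{\pm\delta_i}$ be the character of $\GL(\delta)$ with sign $+$ at the sinks and $-$ at the sources. Put
\[
V=\Rep(Q,\delta),\qquad G=\ker(\theta)/\CC^*,
\]
and let $\mu\colon V\oplus V^*\to\fg^*$ be the moment map. The group $G$ is connected and reductive. The terms in the first part of the main theorem are recalled in Section~\ref{S:polar}.

\begin{theoremalpha}\label{T:MAIN}
Suppose that $W$ is maximal.
\begin{enumerate}
\item The representation $V$ of $G$ is polar, visible, stable and locally free. It has Cartan subspace $\fh$ and Weyl group $W$.
\item There is a linear bijection $c\mapsto\xi_c$ from the space of parameters to $(\fg^*)^G$ such that, for every $c$, there is an isomorphism of schemes
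\[
\Spec Z_c\cong\mu^{-1}(\xi_c)\gitq G.
\]
\end{enumerate}
\end{theoremalpha}

The families are governed by the corresponding finite root system, whether or not $W$ is maximal.

\begin{definition*}
Let $\Lambda$ be the group of triples $\beta=(\beta_1,\beta_2,\beta_3)$, where $\beta_a$ is a virtual character of $S_a$ and all three have the same dimension, denoted $\rk\beta$. Put
\[
(\beta,\gamma)=\sum_a\langle\beta_a,\gamma_a\rangle_{S_a}-\rk\beta\,\rk\gamma,
\qquad
\lambda_c(\beta)=\sum_a\frac{N}{p_a}\sum_{1\neq s\in W\cap S_a}c(s)\beta_a(s).
\]
Let $\Phi=\{\beta\in\Lambda:(\beta,\beta)=2\}$. For $h\in\CC$, let
\[
\Phi_{c,h}=\{\beta\in\Phi:\lambda_c(\beta)=h\rk\beta\}.
\]
\end{definition*}

Then $\Phi$ is the root system in the table and $\Phi_{c,h}$ is a subsystem. Every $\chi\in\Irr W$ extends to $\What$. The restrictions of an extension to the groups $S_a$ form an element of $\Phi$, which we call \emph{a root of $\chi$} (see Section~\ref{S:roots}). Put $h(\chi)=\sum_s c(s)\chi(s)/\chi(1)$, where $s$ runs over the reflections of $W$.

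\begin{theoremalpha}\label{T:FAMILIES}
For any $W$ and $c$, the roots of $\chi\in\Irr W$ lie in a single irreducible component $\Psi_\chi$ of $\Phi_{c,h(\chi)}$. Two characters $\chi$ and $\psi$ are in the same Calogero--Moser family if and only if $\Psi_\chi=\Psi_\psi$. The components that occur are exactly the irreducible components of the systems $\Phi_{c,h}$, $h\in\CC$, on which $\rk$ is not identically zero.
\end{theoremalpha}

The proof uses the following recursion, which holds for the algebra $H_{t,c}$ for every $t$. Our conventions are fixed in Section~\ref{S:cherednik}. We write $D=\bigwedge^2\fh^*$.

\begin{theoremalpha}\label{T:CHARACTERS}
Let $L=\bigoplus_{n\geq0}L_n$ be the simple graded $H_{t,c}$-module with $L_0=\chi$. Let $n\geq1$ and $\psi\in\Irr W$. If $L_{n-1}=0$, then $L_n=0$. Otherwise
\[
[L_n:\psi]=
\begin{cases}
[\fh^*\otimes L_{n-1}:\psi]-[D\otimes L_{n-2}:\psi] & \text{if } h(\chi)-h(\psi)\neq tn,\\
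[D\otimes L_{n-2}:\psi] & \text{if } h(\chi)-h(\psi)=tn.
\end{cases}
\]
\end{theoremalpha}

For $t=0$ this gives the graded characters of the simple modules of the restricted Cherednik algebra. For $t=1$ it gives the characters of the simple objects of category $\mathcal{O}$. Earlier work on the latter in rank two includes \cite{Chm} for dihedral groups and \cite{BP} for $G_{12}$.

The closest precursor of these results is the work of Etingof and Rains~\cite{ER}, who related Hecke algebras of rank two to central extensions of preprojective algebras. Cherednik algebras attached to general polar representations are studied in \cite{BLNS}. Our Cartan subspace is adapted from Kronheimer's construction~\cite{Kr}, and the case $c=0$ of Theorem~\ref{T:MAIN}(ii) follows from (i) by a theorem of Bulois, Lehn, Lehn and Terpereau~\cite{BLLT}.

\subsection*{Applications to Hecke algebras and hyperplane arrangements}
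Suppose that $c$ defines a cyclotomic Hecke algebra, as explained in Section~\ref{S:hecke}.

\begin{corollaryalpha}\label{C:MARTINO}
Every Calogero--Moser family of $W$ is a union of Rouquier families.
\end{corollaryalpha}

The parameters for which the families differ from the generic ones form the \emph{Calogero--Moser arrangement}. By \cite{BST}, it controls the $\mathbb{Q}$-factorial terminalizations of $(\fh\oplus\fh^*)/W$.

\begin{corollaryalpha}\label{C:HYPERPLANES}
Suppose that $W$ is maximal. The generic families correspond to the roots $\alpha\in\Phi$ with $\rk\alpha>0$. The Calogero--Moser arrangement consists of the hyperplanes
\[
\lambda_c(\alpha)\rk\beta=\lambda_c(\beta)\rk\alpha,
\]
where $\alpha\neq\beta$ are non-orthogonal roots of positive rank. For $G_7$, $G_{11}$ and $G_{19}$ there are respectively $29$, $53$ and $106$ generic families, and $61$, $196$ and $764$ hyperplanes.
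\end{corollaryalpha}

The numbers $61$ and $196$ agree with the computer results in \cite{BST,BT}.

\subsection*{Scope of the results}
All our proofs use that $\dim\fh=2$, and we make no claims in higher rank. Corollary~\ref{C:MARTINO} is the form of Martino's conjecture considered in \cite{BR,BT}. The original conjecture also predicted that the two partitions agree for generic parameters. This fails for the group $G_{25}$ of rank three~\cite{Th1}, and we do not address it.

\subsection*{Overview}
In Section~\ref{S:cherednik} we compare two Koszul differentials and prove Theorem~\ref{T:CHARACTERS}. Section~\ref{S:roots} relates characters to roots. The two parts of Theorem~\ref{T:MAIN} are proved in Sections~\ref{S:polar} and~\ref{S:main}. In Section~\ref{S:families} we prove Theorem~\ref{T:FAMILIES} and Corollary~\ref{C:HYPERPLANES}, and in Section~\ref{S:hecke} we prove Corollary~\ref{C:MARTINO}. The last two sections do not depend on Sections~\ref{S:polar} and~\ref{S:main}.


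\section{Cherednik algebras}\label{S:cherednik}

\subsection{Conventions}
The algebra $H_{t,c}$ is the quotient of $T(\fh\oplus\fh^*)\rtimes W$ by the relations $[x,x']=[y,y']=0$ and
\[
[y,x]=t\langle x,y\rangle+\sum_s c(s)\langle s(x)-x,y\rangle\,s
\qquad(x,x'\in\fh^*,\ y,y'\in\fh).
\]
Multiplication identifies it with $\Sym\fh^*\otimes\CC W\otimes\Sym\fh$, and also with the tensor product in the reverse order~\cite[Thm.~1.3]{EG}. It is graded, with $\fh^*$, $W$ and $\fh$ in degrees $1$, $0$ and $-1$.

Let $x_1,x_2$ and $y_1,y_2$ be dual bases of $\fh^*$ and $\fh$. Regard $D$ as a character of $W$ and put
\[
z=\sum_s c(s)s,\qquad z'=\sum_s c(s)D(s)s,\qquad \eu=\sum_i x_iy_i-z.
\]
The Euler element $\eu$ commutes with $W$ and satisfies $[\eu,x]=tx$ and $[\eu,y]=-ty$. The defining relations give
\begin{equation}\label{E:euler}
\sum_i x_iy_i=\eu+z,\qquad \sum_i y_ix_i=\eu+2t+z'.
\end{equation}

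The Verma module $\Delta(\chi)=\Sym\fh^*\otimes\chi$ is induced from $\chi$, placed in degree zero and killed by $\fh$. It has a unique simple graded quotient $L(\chi)$. Since $z$ acts on $\chi$ by $h(\chi)$, the element $\eu$ acts on $\Delta(\chi)_n$ by $tn-h(\chi)$.

\subsection{Two Koszul differentials}
Let $M$ be a graded quotient of $\Delta(\chi)$. On $\bigwedge\fh^*\otimes M$ there are two $W$-equivariant differentials:
\begin{gather*}
d(\omega\otimes m)=\sum_i x_i\wedge\omega\otimes y_im,\\
\partial(x\otimes m)=xm,\qquad \partial(x\wedge x'\otimes m)=x'\otimes xm-x\otimes x'm.
\end{gather*}
In total degree $n$ they give a diagram
\begin{equation}\label{E:koszul}
D\otimes M_{n-2}\ \overset{\partial}{\underset{d}{\rightleftarrows}}\ \fh^*\otimes M_{n-1}\ \overset{\partial}{\underset{d}{\rightleftarrows}}\ M_n.
\end{equation}
The first part of the next lemma is the homotopy formula of Dunkl and Opdam~\cite{DO}. The second part is special to rank two.

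\begin{lemma}\label{L:koszul}
Let $\psi\in\Irr W$ and $\nu=h(\psi)-h(\chi)+tn$. Consider the $\psi$-isotypic part of \eqref{E:koszul}.
\begin{enumerate}
\item The operator $d\partial+\partial d$ acts on it by $\nu$. Hence, if $\nu\neq0$, then
\[
[M_n:\psi]-[\fh^*\otimes M_{n-1}:\psi]+[D\otimes M_{n-2}:\psi]=0.
\]
\item Suppose that $\nu=0$, that both maps into the middle term are injective, and that both maps out of it are surjective. Then $[M_n:\psi]=[D\otimes M_{n-2}:\psi]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we show that $d\partial+\partial d=tn-h(\chi)+z$, where $z$ acts diagonally. On the two outer terms this is \eqref{E:euler}. On the middle term,
\begin{align*}
(d\partial+\partial d)(x\otimes m)
&=x\otimes\sum_i x_iy_im+\sum_i x_i\otimes[y_i,x]m\\
&=x\otimes(\eu+z+t)m+\sum_s c(s)(s(x)-x)\otimes sm\\
&=x\otimes(\eu+t)m+z(x\otimes m).
\end{align*}
In (ii), we have $d\partial=-\partial d$ on the middle term. By assumption, the image of $d\partial$ is isomorphic to the right-hand term and the image of $\partial d$ is isomorphic to the left-hand term.
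\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CHARACTERS}]
We have $L_n=\fh^*L_{n-1}$, which gives the first claim. Suppose that $L_{n-1}\neq0$. By Lemma~\ref{L:koszul}, it suffices to check the conditions on the four maps in \eqref{E:koszul} for $M=L$.

We just noted that $\partial$ maps onto $L_n$. A non-zero element of $L_n$ killed by $\fh$ would generate a submodule in degrees $\geq n$. A non-zero element of $L_{n-2}$ killed by $\fh^*$ would generate a submodule in degrees $\leq n-2$. Both submodules would be proper, so the two maps into the middle term are injective. Finally, $L=(\Sym\fh)(\Sym\fh^*)L_{n-1}$ since $L$ is simple. Hence $L_{n-2}=\fh L_{n-1}$, that is, $d$ maps onto $D\otimes L_{n-2}$.
\end{proof}


\section{Characters and roots}\label{S:roots}

This section is a numerical form of the relation between affine root systems and equivariant bundles on the projective line, due to Geigle--Lenzing~\cite{GL} and Kirillov~\cite{Kir}. We include proofs of the statements that we need.

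\subsection{The lattice $\Lambda$}
Let $e_{a,j}$ be the character $\det^j$ of $S_a$, where $j\in\ZZ/p_a$. A basis of $\Lambda$ is given by $(e_{1,0},e_{2,0},e_{3,0})$ and the elements $e_{a,j+1}-e_{a,j}$ for $0\leq j\leq p_a-2$. Its Gram matrix is the Cartan matrix of the star with arms of lengths $p_a-1$. Thus $\Lambda$ is the root lattice of the type in the table, and $\rk$ is the coefficient of the branch vertex. The roots of rank zero are the elements $e_{a,j}-e_{a,j'}$ with $j\neq j'$.

\begin{lemma}\label{L:parameters}
If $W$ is maximal, then $c\mapsto\lambda_c|_{\ker\rk}$ is a bijection from the space of parameters to $\Hom(\ker\rk,\CC)$.
\end{lemma}
\begin{proof}
Both spaces have dimension $\sum_a(p_a-1)$. If $\lambda_c$ kills all roots of rank zero, then $\sum_{1\neq s\in S_a}c(s)s$ takes the same value on all characters of $S_a$. It is then a scalar, so $c=0$.
\end{proof}

\subsection{The affine root system}
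We say that a representation of $\What$ has \emph{degree $n$} if $u\in\CC^*$ acts by $u^{-n}$. Thus $\fh^*$ has degree $1$ and $D$ has degree $2$. Let $I_n\subset\Irr\What$ be the set of irreducible representations of degree $n$. They remain irreducible on $W$. Every $\chi\in\Irr W$ arises in this way, since the cyclic group $W\cap\CC^*$ acts on $\chi$ by $u^{-n}$ for some $n$. Similarly, $I_n\cup I_{n+1}$ is identified with $\Irr\Gamma$, where $\Gamma=\What\cap\SL(\fh)$.

Let $\rho\colon R(\What)\to\Lambda$ be the restriction map from the representation ring. Then $\lambda_c(\rho(\varphi))=\tr(z|\varphi)$. We write $(\varphi,\psi)$ for $(\rho(\varphi),\rho(\psi))$. Let $P_n\in R(\What)$ be the virtual character $g\mapsto\tr(g^n|\fh^*)$. Then $P_0=2$ and, with $\Sym^{-1}\fh^*=0$,
\[
P_n=\Sym^n\fh^*-D\otimes\Sym^{n-2}\fh^*\qquad(n\geq1).
\]

\begin{lemma}\label{L:form}
Let $\varphi,\psi\in\Irr\What$ with $n=\deg\psi-\deg\varphi\geq0$. Then $(\varphi,\psi)=[P_n\otimes\varphi:\psi]$.
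\end{lemma}
\begin{proof}
Put $r=\dim\varphi\dim\psi$. The multiplicity is the average over $\Wbar$ of the function $P_n(g)\varphi(g)\psi(g^{-1})$, which is invariant under scalars. The identity contributes $2r$. Any other element of $\Wbar$ has exactly two lifts that are reflections, obtained by scaling either eigenvalue to $1$. It contributes the sum of $\varphi(s)\psi(s^{-1})$ over these two lifts $s$. The orbit of $\ell_a$ has $N/p_a$ elements, so
\[
[P_n\otimes\varphi:\psi]=\frac{2r}{N}+\sum_a\Bigl(\langle\varphi,\psi\rangle_{S_a}-\frac{r}{p_a}\Bigr).
\]
Counting reflections gives $2(N-1)=\sum_a(N/p_a)(p_a-1)$, that is, $\sum_a1/p_a=1+2/N$. The formula follows.
\end{proof}

\begin{proposition}\label{P:roots}
The set $\rho(\Irr\What)$ is the set of roots in $\Phi$ of positive rank.
\end{proposition}
\begin{proof}
One inclusion is Lemma~\ref{L:form} for $\varphi=\psi$. For the other, let $K=R(\What)/(1-\fh^*+D)$. Since $\fh^*=1+D$ on each $S_a$, the map $\rho$ factors through $K$. Multiplication by $D$ is a bijection $I_n\to I_{n+2}$, so $\Pi_n=I_n\cup(-I_{n+1})$ is a basis of $K$ for every $n$. By Lemma~\ref{L:form} and the McKay correspondence for $\Gamma$, its Gram matrix is the affine Cartan matrix of the type in the table. Thus $K$ is the affine root lattice, and its quotient by the radical is isomorphic to $\Lambda$. The map $\rho$ embeds this quotient isometrically into $\Lambda$. Comparing determinants, we see that $\rho$ is surjective.

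It remains to show that a real root $\beta\in K$ of positive rank lies in some $I_n$. The elements of $I_{n+1}$ are pairwise orthogonal. The product of their reflections sends $-\psi\in-I_{n+1}$ to $\psi$, and $\varphi\in I_n$ to $\varphi-\fh^*\varphi=-D\varphi$. So it sends $\Pi_n$ to $\Pi_{n+1}$. Consequently, the roots that are negative for $\Pi_n$ and positive for $\Pi_{n+1}$ are exactly the elements of $I_{n+1}$.

The assignment $\varphi\mapsto\deg\varphi\dim\varphi$ descends to a linear form $f$ on $K$. The form $(n+\frac12)\rk-f$ is positive on $\Pi_n$. Hence $\beta$ is negative for $\Pi_n$ when $n\ll0$ and positive when $n\gg0$, so it changes sign at some step.
\end{proof}

\subsection{Irreducible components}

\begin{lemma}\label{L:components}
Fix $c$ and $h$.
\begin{enumerate}
\item Let $\alpha,\beta_1,\dots,\beta_m\in\Phi_{c,h}$ have positive rank. If $\alpha-\sum\beta_i$ is a linear combination of roots of rank zero in $\Phi_{c,h}$, then all $\beta_i$ lie in the irreducible component containing $\alpha$.
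\item Let $\Psi$ be an irreducible component of $\Phi_{c,h}$ on which $\rk\neq0$. The roots of positive rank in $\Psi$ have the same span as $\Psi$, and they form a connected graph when non-orthogonal roots are joined.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Project orthogonally to the span of a component not containing $\alpha$. We find that the sum of the $\beta_i$ in that component has rank zero, so there are none.

(ii) Let $X$ be a connected component of the graph and let $U$ be its span. Suppose that $\gamma\in\Psi$ is not orthogonal to some $\alpha\in X$. If $\rk\gamma\neq0$, then $\gamma$ or $-\gamma$ lies in $X$. If $\rk\gamma=0$, then the root $s_\gamma\alpha=\alpha\pm\gamma$ has positive rank and $(s_\gamma\alpha,\alpha)=1$, so it lies in $X$. In both cases $\gamma\in U$. As $\Psi$ is irreducible, $U$ is the span of $\Psi$. The first case now shows that $X$ contains every root of positive rank in $\Psi$.
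\end{proof}


\section{Polar representations}\label{S:polar}

\subsection{Definitions}
Let $V$ be a representation of a reductive group $G$. It is \emph{stable} if some orbit of maximal dimension is closed, \emph{locally free} if the general stabilizer is finite, and \emph{visible} if the null cone has finitely many orbits. It is \emph{polar}~\cite{DK} if there is a closed orbit $Gv$, of maximal dimension among closed orbits, such that $\fc=\{v'\in V:\fg v'\subseteq\fg v\}$ has dimension $\dim V\gitq G$. The inequality $\dim\fc\leq\dim V\gitq G$ always holds. If $V$ is polar, then $\fc$ is called a \emph{Cartan subspace} and the finite group $N_G(\fc)/Z_G(\fc)$ is the \emph{Weyl group}.

Choose a Hermitian form on $V$, invariant under a maximal compact subgroup, for which $\fc\perp\fg\fc$. The image of $\fc$ under the resulting antilinear map $V\to V^*$ is a subspace $\fc^\vee\cong\fc^*$.

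\begin{theorem}[{\cite[Thm.~1.2]{BLLT}}]\label{T:BLLT}
Let $V$ be a visible, stable and locally free polar representation with Weyl group $W$. Then restriction $\CC[\mu^{-1}(0)]^G\to\CC[\fc\oplus\fc^\vee]^W$ is an isomorphism, where $\mu^{-1}(0)$ is the scheme-theoretic fiber.
\end{theorem}

\subsection{The construction}
In the rest of this section and in the next, $W$ is maximal. Let $E_j$ be the space of functions $f$ on $\What$ with $f(ug)=u^jf(g)$ for $u\in\CC^*$. Under left translation, $E_j=\bigoplus_{\varphi\in I_j}\varphi^{\oplus\dim\varphi}$, and $\dim E_j=N$. By the McKay correspondence,
\[
V=\Hom_W(\fh^*\otimes E_0,E_1),\qquad \GL(\delta)=\Aut_W(E_0)\times\Aut_W(E_1),
\]
and $\theta(g_0,g_1)=\det g_1/\det g_0$. Frobenius reciprocity gives $\dim V=\dim\GL(\delta)=2N$, so $\dim G=\dim V-2$.

An element $A\in V$ gives maps $A(x)\colon E_0\to E_1$ for $x\in\fh^*$. We identify $V^*$ with $\Hom_W(\fh\otimes E_1,E_0)$ using the pairing $\sum_i\tr B(y_i)A(x_i)$. Define linear embeddings $\iota\colon\fh\to V$ and $\iota^\vee\colon\fh^*\to V^*$ as follows: $\iota(v)(x)$ is multiplication by the function $g\mapsto\langle x,gv\rangle$, and $\iota^\vee(v^*)(y)$ is multiplication by $g\mapsto\langle gv^*,y\rangle$. Right translation by $g\in\What$ is an element $R_g\in\GL(\delta)$, and $R_g\cdot\iota(v)=\iota(gv)$.

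Choose representatives $w_1=1,w_2,\dots,w_N$ of $\Wbar$ in $W$. Evaluation at these points gives bases of $E_0$ and $E_1$. The function $A\mapsto\det A(x)$ is a semi-invariant of weight $\theta$, and
\begin{equation}\label{E:det}
\det\iota(v)(x)=f_x(v):=\prod_{i=1}^N\langle x,w_iv\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}(i)]
\emph{Locally free.} Let $v\in\fh$ be general, so that the lines $\CC w_iv$ are distinct. If $(g_0,g_1)$ fixes $\iota(v)$, then $g_0$ commutes with multiplication by $\langle x,gv\rangle/\langle x',gv\rangle$ for all $x$ and general $x'$. These functions separate the points of $\Wbar$, so $g_0$ is itself multiplication by a function on $\Wbar$. As $g_0$ commutes with left translations, it is a scalar, and $g_1$ is the same scalar. Thus $\iota(v)$ has trivial stabilizer in $G$ and its orbit has codimension two.

\emph{Stable and polar.} Choose a $W$-invariant Hermitian form $b$ on $\fh$ and take $y_1,y_2$ orthonormal. Give $E_j$ the Hermitian form for which the basis above is orthonormal. It is $W$-invariant. For $A=\iota(v)$ and $A'=\iota(v')$, both $\sum_iA(x_i)A'(x_i)^*$ and $\sum_iA'(x_i)^*A(x_i)$ are the scalar $b(v,v')$. For $a=(a_0,a_1)$ in the Lie algebra of $\GL(\delta)$, the Hermitian product of $a\cdot A$ and $A'$ is therefore
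\[
\sum_i\tr\bigl((a_1A(x_i)-A(x_i)a_0)A'(x_i)^*\bigr)=b(v,v')(\tr a_1-\tr a_0).
\]
Hence $\fg\,\iota(\fh)\perp\iota(\fh)$. By the Kempf--Ness criterion, all points of $\iota(\fh)$ have closed orbits. So $V$ is stable and $\dim V\gitq G=2$. For general $v$ we have $\fg\,\iota(v)=\iota(\fh)^\perp$ by dimension. Thus $\fc=\iota(\fh)$ is a Cartan subspace. Taking adjoints of multiplication operators gives $\fc^\vee=\iota^\vee(\fh^*)$.

\emph{The Weyl group.} We have $f_x(gv)=\theta(R_g)f_x(v)$ for $g\in\What$. A reflection fixes some $v\neq0$, so $W$ lies in the kernel of $g\mapsto\theta(R_g)$. This character is $u\mapsto u^N$ on scalars, so its kernel has order $N^2$ and equals $W$. In particular, the Weyl group contains $W$. Conversely, suppose that $\iota(v)$ and $\iota(v')$ are non-zero and $G$-conjugate. Then $f_x(v)=f_x(v')$ for all $x$. Unique factorization in the variable $x$ gives $v'=gv$ for some $g\in\What$, and then $\theta(R_g)=1$. Thus the Weyl group has the same orbits on $\fh$ as $W$, and so equals $W$.

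\emph{Visible.} The defect of a subrepresentation $(F_0,F_1)\subseteq(E_0,E_1)$ is $\dim F_0-\dim F_1$. An indecomposable representation of $Q$ of defect zero is regular, and subrepresentations of regular representations have defect $\leq0$ \cite{DR}. By King's criterion~\cite{Ki}, a regular representation in $V$ is therefore not in the null cone of $G$. So any $A$ in the null cone has an indecomposable summand of non-zero defect.

Such a summand is proper. Hence all indecomposable summands of $A$ have dimension vectors smaller than $\delta$. These are real roots and determine the summands up to isomorphism~\cite{DR}. The null cone thus has finitely many $\GL(\delta)$-orbits. Scaling a summand of non-zero defect shows that $\theta$ is surjective on the stabilizer of $A$. So each of these orbits is a single $G$-orbit.
\end{proof}


\section{Proof of the main theorem}\label{S:main}

\subsection{The fibers of the moment map}
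The trace form identifies $\fg^*$ with the space of pairs $(a_0,a_1)\in\End_W(E_0)\times\End_W(E_1)$ of total trace zero, modulo $\CC\cdot(-1,1)$. The moment map is
\[
\mu(A,B)=\Bigl(-\sum_iB(y_i)A(x_i),\ \sum_iA(x_i)B(y_i)\Bigr).
\]
Reflections have trace zero on $E_j$, so $\xi_c=(-z',z)$ defines an element of $(\fg^*)^G$. The fiber $\mu^{-1}(\xi_c)$ is the scheme of triples $(A,B,u)\in V\times V^*\times\CC$ with
\begin{equation}\label{E:fiber}
\sum_iA(x_i)B(y_i)=u+z,\qquad\sum_iB(y_i)A(x_i)=u+z'.
\end{equation}

Suppose that $\xi_c=0$. Then $z$ acts by one and the same scalar $h$ on all elements of $I_1$ and of $D\otimes I_0=I_2$. These span $\Lambda$ by the proof of Proposition~\ref{P:roots}. So $\lambda_c=h\rk$, and $c=0$ by Lemma~\ref{L:parameters}. The dimension of $(\fg^*)^G$ is the number of vertices of $Q$ minus two, which is $\sum_a(p_a-1)$. Hence $c\mapsto\xi_c$ is bijective.

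\subsection{A one-parameter family}
Fix $c$. Let $\mathbf{H}$ be the algebra $H_{0,\tau c}$ over $\CC[\tau]$ and let $\mathbf{Z}$ be its center. Let $e=|W|^{-1}\sum_w w$ and $\mathbf{M}=\mathbf{H}e$. These are graded by \emph{weight}, where $\fh$ and $\fh^*$ have weight $1$ and $\tau$ has weight $2$. Let $\fh^\circ\subset\fh$ be the complement of the reflecting lines. We use the following standard facts \cite[\S\S3--4]{EG}, \cite{BR}.
\begin{itemize}
\item The ring $\mathbf{Z}$ contains $\CC[\tau]\otimes\CC[\fh]^W$ and is flat over it. Moreover, $\mathbf{Z}/\tau=\CC[\fh\oplus\fh^*]^W$ and $\mathbf{Z}/(\tau-1)=Z_c$.
\item The $\mathbf{Z}$-module $\mathbf{M}$ is finitely generated, has no $\tau$-torsion, and $\mathbf{M}/\tau=\CC[\fh\oplus\fh^*]$.
\item The Dunkl embedding identifies the localization of $\mathbf{H}$ over $\fh^\circ/W$ with $\CC[\tau]\otimes\CC[\fh^\circ\times\fh^*]\rtimes W$. It is the identity on $\CC[\fh]$ and $W$, and it is the identity modulo $\tau$.
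\end{itemize}
Using the grading, it follows that $\mathbf{Z}$ is a normal domain and that $\mathbf{M}$ is maximal Cohen--Macaulay. Thus $\mathbf{M}$ is a vector bundle on the regular locus $U\subseteq\Spec\mathbf{Z}$, and $\mathcal{O}(U)=\mathbf{Z}$.

Let $\mathbf{M}_j\subset\mathbf{M}|_U$ be the summand on which $u\in W\cap\CC^*$ acts by $u^{-j}$. Let $U^\circ\subseteq U$ be the preimage of $\fh^\circ/W$. It has the \'etale cover $\CC\times\fh^\circ\times\fh^*$. After pulling back to this cover, $\mathbf{M}$ becomes the trivial bundle whose fiber is the space of functions on $W$. Then $\mathbf{M}_j$ has fiber $E_j$, and $x\in\fh^*$ acts from $\mathbf{M}_0$ to $\mathbf{M}_1$ by $\iota(v)(x)$ at the point $(\tau,v,v^*)$. If $\tau=0$, then $y\in\fh$ acts from $\mathbf{M}_1$ to $\mathbf{M}_0$ by $\iota^\vee(v^*)(y)$. As $U$ is connected, every fiber of $\mathbf{M}_j$ is isomorphic to $E_j$ as a $W$-module.

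\begin{lemma}\label{L:trivialization}
Let $x\in\fh^*$ be general. Then $\det(x\colon\mathbf{M}_0\to\mathbf{M}_1)/f_x$ is a nowhere vanishing section of $\det\mathbf{M}_1\otimes(\det\mathbf{M}_0)^{-1}$ on $U$, of weight zero.
\end{lemma}
\begin{proof}
Over $U^\circ$ this follows from \eqref{E:det}. Since $x$ divides $f_x$ in $\CC[\fh]$, it acts invertibly wherever $f_x\neq0$, so the claim also holds there. For general $x$, the remaining points of $U$ lie over $0\in\fh/W$. By flatness they have codimension at least two. The numerator and the denominator both have weight $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}(ii)]
Let $X$ be the scheme of quadruples $(A,B,u,\tau)$ that satisfy \eqref{E:fiber} for the parameter $\tau c$. Give $A$ and $B$ weight $1$, and $u$ and $\tau$ weight $2$.

Let $P\to U$ be the bundle of pairs of $W$-isomorphisms $\mathbf{M}_j\cong E_j$, $j=0,1$, under which the section of Lemma~\ref{L:trivialization} becomes $1$ in the chosen bases. It is a torsor under $\ker\theta$. The weight action of $\CC^*$ lifts to $P$ because the section has weight zero. By \eqref{E:euler}, the operators $x\colon\mathbf{M}_0\to\mathbf{M}_1$ and $y\colon\mathbf{M}_1\to\mathbf{M}_0$, together with the functions $\eu$ and $\tau$, define a morphism $P\to X$. It is equivariant for both actions. We obtain a homomorphism of graded $\CC[\tau]$-algebras
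\[
F\colon\CC[X]^G\to\mathcal{O}(U)=\mathbf{Z}.
\]

Since $G$ is reductive, $\CC[X]^G/\tau=\CC[\mu^{-1}(0)]^G$. The description over $U^\circ$ shows that $F$ modulo $\tau$ is restriction along $\iota\oplus\iota^\vee$. This is an isomorphism by part (i) and Theorem~\ref{T:BLLT}. By the graded Nakayama lemma, $F$ is surjective. As $\mathbf{Z}$ has no $\tau$-torsion, the kernel $J$ of $F$ satisfies $J=\tau J$, so it is zero. Setting $\tau=1$ and using reductivity once more, we get $\CC[\mu^{-1}(\xi_c)]^G\cong Z_c$.
\end{proof}


\section{Calogero--Moser families}\label{S:families}

In this section $t=0$ and $W$ need not be maximal. The modules $L(\chi)$ are now finite-dimensional. They are the simple heads of the baby Verma modules $\overline{\Delta}(\chi)=\Delta(\chi)/\CC[\fh]^W_+\Delta(\chi)$. We use the following known description \cite{Go,BeT}: the Calogero--Moser families are the classes of the equivalence relation generated by ``$L(\psi)$ is a composition factor of $\overline{\Delta}(\chi)$''.

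For $\varphi\in\Irr\What$, we let $\Delta(\varphi)$, $\overline{\Delta}(\varphi)$ and $L(\varphi)$ be the modules for $\varphi|_W$, shifted to start in degree $\deg\varphi$. They and their graded subquotients $M$ are representations of $\What$. We put
\[
\kappa(M)=(1-\fh^*+D)\ch M,
\]
a formal linear combination of elements of $\Irr\What$. Then $\kappa(\Delta(\varphi))=\varphi$ and $\ch M=\kappa(M)\sum_k\Sym^k\fh^*$.

Write $h(\varphi)=h(\varphi|_W)$, and let $\Psi_\varphi$ be the irreducible component of $\Phi_{c,h(\varphi)}$ that contains $\rho(\varphi)$. Note that $\Psi_\varphi$ determines $h(\varphi)$.

\begin{lemma}\label{L:twist}
The component $\Psi_\varphi$ only depends on $\varphi|_W$.
\end{lemma}
\begin{proof}
Any other extension of $\varphi|_W$ is $\varphi\otimes\eta$ for a character $\eta$ of $\What/W$. The difference $\rho(\varphi\otimes\eta)-\rho(\varphi)$ is a sum of elements $\eta e_{a,j}-e_{a,j}$. Each of these is zero or a root of rank zero. It is killed by $\lambda_c$ since $\eta$ is trivial on $W$. Now apply Lemma~\ref{L:components}(i).
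\end{proof}

\begin{lemma}\label{L:support}
If $\psi$ occurs in $\kappa(L(\varphi))$, then $\Psi_\psi=\Psi_\varphi$.
\end{lemma}
\begin{proof}
Write $L=L(\varphi)$ and $\kappa(L)=\sum a_\pi\pi$. We use induction on $n=\deg\psi$. The only term of degree $\leq\deg\varphi$ is $\varphi$, so let $n>\deg\varphi$ and $a_\psi\neq0$. Then $h(\psi)=h(\varphi)$ by Lemma~\ref{L:koszul}(i). By Lemma~\ref{L:form} and the formula for $\ch L$,
\[
\sum_{\deg\pi<n}a_\pi\,(\pi,\psi)=[L_n:\psi]-[D\otimes L_{n-2}:\psi]-a_\psi.
\]
If $L_{n-1}\neq0$, the right-hand side is $-a_\psi$ by Theorem~\ref{T:CHARACTERS}. If $L_{n-1}=0$, then $L_n=0$ and $a_\psi=[D\otimes L_{n-2}:\psi]$, so it is $-2a_\psi$. In both cases $(\pi,\psi)\neq0$ for some $\pi$ of smaller degree with $a_\pi\neq0$. By induction $\Psi_\pi=\Psi_\varphi$, and hence $\Psi_\psi=\Psi_\varphi$.
\end{proof}

\begin{lemma}\label{L:linked}
Let $\varphi,\psi\in\Irr\What$ with $h(\varphi)=h(\psi)$ and $(\varphi,\psi)\neq0$. Then $\varphi|_W$ and $\psi|_W$ are in the same family.
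\end{lemma}
\begin{proof}
We may assume that $n=\deg\psi-\deg\varphi\geq0$. If $n=0$, then $\varphi=\psi$ by Lemma~\ref{L:form}. Let $n>0$ and suppose that the families differ.

Homogeneous central elements of non-zero degree kill $L(\varphi)$ and $L(\psi)$. So some central element of degree zero acts on them by different scalars. It acts by the same two scalars on $\Delta(\varphi)$ and $\Delta(\psi)$, since these modules are generated by their lowest pieces. Hence $\Ext^*(\Delta(\psi),\Delta(\varphi))=0$. By the Koszul resolution of $\psi$ over $\Sym\fh\rtimes W$, this says that $d$ is exact on the $\psi|_W$-isotypic part of $\bigwedge\fh^*\otimes\Delta(\varphi)$.

The differential $\partial$ is exact above the lowest degree because $\Delta(\varphi)$ is free over $\Sym\fh^*$. Lemma~\ref{L:koszul}(ii) therefore applies and gives $[P_n\otimes\varphi:\psi]=0$. This contradicts Lemma~\ref{L:form}.
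\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FAMILIES}]
The first assertion is Lemma~\ref{L:twist}, and the last follows from Proposition~\ref{P:roots}.

Let $\varphi,\psi\in\Irr\What$ with $\Psi_\varphi=\Psi_\psi$. By Lemma~\ref{L:components}(ii) and Proposition~\ref{P:roots}, they are joined by a chain in $\Irr\What$ whose consecutive members satisfy the hypotheses of Lemma~\ref{L:linked}. Hence their restrictions to $W$ are in the same family.

For the converse, it suffices to show that $\Psi_\psi=\Psi_\varphi$ whenever $L(\psi)$ is a graded composition factor of $\overline{\Delta}(\varphi)$. The group $\What$ acts on two homogeneous generators of $\CC[\fh]^W$ by characters $\eta_1,\eta_2$ of $\What/W$. Thus
\[
\sum_\psi[\overline{\Delta}(\varphi):L(\psi)]\,\kappa(L(\psi))=\kappa(\overline{\Delta}(\varphi))=(1-\eta_1)(1-\eta_2)\varphi.
\]
All terms on the right have component $\Psi_\varphi$ by Lemma~\ref{L:twist}. By Lemma~\ref{L:support}, the terms on the left with $\Psi_\psi\neq\Psi_\varphi$ therefore add up to zero. The elements $\kappa(L(\psi))$ are linearly independent, since their lowest terms are distinct. So the corresponding multiplicities vanish.
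\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:HYPERPLANES}]
As $S_a\subset W$, each character of $W$ has a unique root. By Theorem~\ref{T:FAMILIES} and Lemma~\ref{L:components}(ii), the families are the fibers of the map $\Irr W\to\Phi$ if and only if $c$ satisfies none of the stated equations. These equations are non-trivial by Lemma~\ref{L:parameters}. This proves the first two claims.

By the same lemma, the hyperplanes correspond to the lines in which $\ker\rk$ meets the span of a subsystem of type $A_2$ not contained in $\ker\rk$. Every root of rank zero spans such a line, because it is non-orthogonal to some root of positive rank by Lemma~\ref{L:components}(ii) for $\Phi=\Phi_{0,0}$. Suppose that two different subsystems of type $A_2$ give the same line. Their span then has dimension three, so the roots in it form a system of type $A_3$. In $A_3$, any two subsystems of type $A_2$ share a root. So the line is spanned by a root.

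The number of hyperplanes is thus $n_0+m$, where $n_0=\sum_a\binom{p_a}{2}$ is the number of positive roots of rank zero and $m$ is the number of subsystems of type $A_2$ without roots of rank zero. Let $n_+$ be the number of positive roots and let $\mathsf{h}$ be the Coxeter number. Each root lies in $\mathsf{h}-2$ subsystems of type $A_2$, and $m_0=\sum_a\binom{p_a}{3}$ such subsystems lie in $\ker\rk$. Hence
\[
m=\tfrac13n_+(\mathsf{h}-2)-n_0(\mathsf{h}-2)+2m_0.
\]
For $E_6$, $E_7$ and $E_8$, the values of $(n_+,\mathsf{h},n_0,m_0)$ are $(36,12,7,2)$, $(63,18,10,5)$ and $(120,30,14,11)$. This gives $n_0+m=61$, $196$ and $764$. The number of generic families is $n_+-n_0=29$, $53$ and $106$.
\end{proof}


\section{Rouquier families}\label{S:hecke}

\subsection{Cyclotomic Hecke algebras}
For a reflecting line $\ell$, let $W_\ell$ be its pointwise stabilizer in $W$ and let $e_\ell=|W_\ell|$. Put $\zeta_e=\exp(2\pi i/e)$ and
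\[
k_{\ell,j}=\frac1{e_\ell}\sum_{1\neq s\in W_\ell}c(s)\det(s)^j\qquad(j\in\ZZ/e_\ell).
\]
We say that $c$ \emph{defines a cyclotomic Hecke algebra} if these numbers are rational. Up to rescaling the generators, all cyclotomic Hecke algebras arise in this way. Multiplying $c$ by a positive integer changes neither kind of family, so we assume that the $k_{\ell,j}$ are sufficiently divisible integers.

Let $\ZZ_{\mathbb{K}}$ be the ring of integers of a sufficiently large cyclotomic field $\mathbb{K}$, and let
\[
\mathcal{R}=\ZZ_{\mathbb{K}}[q^{\pm1}][(q^n-1)^{-1}:n\geq1].
\]
The Hecke algebra $\mathcal{H}(W)$ is the quotient of the group algebra over $\mathcal{R}$ of the braid group $B(W)$ by the relations
\[
\prod_{j\in\ZZ/e_\ell}(\sigma_\ell-\zeta_{e_\ell}^jq^{k_{\ell,j}})=0,
\]
where $\sigma_\ell$ is a braid reflection around $\ell$ \cite{BMR}. It is free of rank $|W|$; the last cases were settled in \cite{Ts}. It is split semisimple over $\mathbb{K}(q)$, and specializing character values at $q=1$ gives a bijection $\chi_q\mapsto\chi$ onto $\Irr W$ \cite{Mal}.

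The \emph{Rouquier families} are the blocks of $\mathcal{H}(W)$, see \cite{Chl}. Since $\mathcal{R}$ is a normal noetherian domain, they are generated by the blocks over its localizations at primes of height one. That is, they are generated by the following relation: the reductions of $\chi_q$ and $\psi_q$ modulo some prime of height one have a common composition factor. Fix such a prime and let $\mathbb{F}$ be an algebraic closure of its residue field. Note that $q\in\mathbb{F}^*$ has infinite order.

\subsection{Simple modules and roots}
The relation between irreducible tuples of matrices and roots of star-shaped diagrams is due to Crawley-Boevey~\cite{CB}. We need a version over $\mathbb{F}$, which follows from Scott's inequality~\cite{Sc}. It states that if a group $\Sigma$ is generated by $g_1,g_2,g_3$ with $g_1g_2g_3=1$, and $T$ is a finite-dimensional representation over any field, then
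\[
\sum_a\dim T^{g_a}\leq\dim T+\dim T^\Sigma+\dim(T^*)^\Sigma.
\]

\begin{proposition}\label{P:hecke}
Suppose that $W$ is maximal. To every simple $\mathbb{F}\otimes\mathcal{H}(W)$-module $Y$ one can attach a root $\beta_Y\in\Phi$ of rank $\dim Y$ such that $\beta_Y\in\Psi_\chi$ whenever $Y$ occurs in the reduction of $\chi_q$.
\end{proposition}
\begin{proof}
The group $B(W)$ is generated by braid reflections $\sigma_1,\sigma_2,\sigma_3$, one for each orbit of lines, such that $\sigma_1\sigma_2\sigma_3$ is central~\cite{BMR}. Write $k_{a,j}=k_{\ell_a,j}$. If $\beta\in\Lambda$ and $\beta_a=\sum_jm_{a,j}e_{a,j}$, then
\begin{equation}\label{E:lambda}
\lambda_c(\beta)=N\sum_{a,j}k_{a,j}m_{a,j}.
\end{equation}
For $u\in\mathbb{F}$, let $J_{a,u}$ be the set of $j$ with $\zeta_{p_a}^jq^{k_{a,j}}=u$ in $\mathbb{F}$. Since $q$ has infinite order, $k_{a,j}$ is constant on $J_{a,u}$. Thus $\lambda_c(e_{a,j}-e_{a,j'})=0$ for $j,j'\in J_{a,u}$.

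Let $r=\dim Y$. The Jordan blocks of $\sigma_a$ on $Y$ with eigenvalue $u$ have size at most $|J_{a,u}|$. Let the integers $m_{a,j}$, $j\in J_{a,u}$, be the numbers
\[
\dim\bigl(\ker(\sigma_a-u)^i/\ker(\sigma_a-u)^{i-1}\bigr),\qquad 1\leq i\leq|J_{a,u}|,
\]
in some order. They define an element $\beta_Y\in\Lambda$ of rank $r$. The centralizer of $\sigma_a$ in $\End(Y)$ has dimension $\sum_jm_{a,j}^2$. Scott's inequality for $T=\End(Y)$ gives $\sum_{a,j}m_{a,j}^2\leq r^2+2$, that is, $(\beta_Y,\beta_Y)\leq2$. As $\Lambda$ is even and positive definite, $\beta_Y$ is a root.

Let $\alpha$ be the root of $\chi$ and let $Y_1,\dots,Y_m$ be the composition factors of the reduction of $\chi_q$. Setting $q=1$, we see that the eigenvalue $\zeta_{p_a}^jq^{k_{a,j}}$ of $\sigma_a$ on $\chi_q$ has multiplicity $\langle\alpha_a,e_{a,j}\rangle$. Comparing characteristic polynomials over $\mathbb{F}$, we find that $\alpha-\sum\beta_{Y_i}$ is a linear combination of the roots $e_{a,j}-e_{a,j'}$ above.

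The element $\sigma_1\sigma_2\sigma_3$ acts on the reduction of $\chi_q$ by a scalar $\omega$. Take determinants and use \eqref{E:lambda}. Up to roots of unity,
\[
\omega^{N\rk\alpha}=q^{\lamb_c(\alpha)}\quad\text{and}\quad\omega^{N\rk\beta_{Y_i}}=q^{\lambda_c(\beta_{Y_i})}.
\]
As $q$ has infinite order, it follows that $\beta_{Y_i}\in\Phi_{c,h(\chi)}$. Lemma~\ref{L:components}(i) now gives $\beta_{Y_i}\in\Psi_\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:MARTINO}]
Suppose that the reductions of $\chi_q$ and $\psi_q$ have a common composition factor. By Theorem~\ref{T:FAMILIES}, we must show that $\Psi_\chi=\Psi_\psi$. If $W$ is maximal, this is Proposition~\ref{P:hecke}.

In general we pass to $\Wmax$, as in the Clifford theory of \cite{Chl}. The group $\Wmax$ is generated by $W$ and scalars. So extending $c$ by zero gives a parameter for $\Wmax$ with the same form $\lambda_c$. Let $\fh^\circ$ be the complement of the reflecting lines of $\Wmax$. Then $B^\circ=\pi_1(\fh^\circ/W)$ surjects onto $B(W)$ and is a normal subgroup of $B(\Wmax)$ with quotient $\Wmax/W$. Inflating to $B^\circ$ and inducing to $B(\Wmax)$ is an exact and faithful functor that commutes with base change.

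This functor takes $\mathcal{H}(W)$-modules to $\mathcal{H}(\Wmax)$-modules. Indeed, let $\sigma\in B(\Wmax)$ be a braid reflection around $\ell$ and put $b=[(\Wmax)_\ell:W_\ell]$. If $W_\ell=1$, set $e_\ell=1$ and $k_{\ell,0}=0$. Every conjugate of $\sigma^b$ lies in $B^\circ$. Its image in $B(W)$ is a braid reflection around a line in $W\ell$, or is trivial if $W_\ell=1$. So on the induced module
\[
0=\prod_{j\in\ZZ/e_\ell}(\sigma^b-\zeta_{e_\ell}^jq^{k_{\ell,j}})
=\prod_{j\in\ZZ/be_\ell}(\sigma-\zeta_{be_\ell}^jq^{k_{\ell,j}/b}),
\]
which is the defining relation of $\mathcal{H}(\Wmax)$ for the extended parameter.

Setting $q=1$, we see that the constituents of the module induced from $\chi_q$ are of the form $\chi'_q$, where $\chi'\in\Irr\Wmax$ extends $\chi$. The same holds for $\psi$. Hence there are extensions $\chi'$ and $\psi'$ such that the reductions of $\chi'_q$ and $\psi'_q$ have a common composition factor. By Proposition~\ref{P:hecke}, we have $\Psi_{\chi'}=\Psi_{\psi'}$. The roots of $\chi'$ and $\psi'$ are roots of $\chi$ and $\psi$, so $\Psi_\chi=\Psi_\psi$.
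\end{proof}


\end{document}
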